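\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\VM}{\mathrm V_M}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step (#1).}}

\begin{document}

\title[Curvature integrals with arbitrary volume growth]{Curvature Integrals on Three-Manifolds with Nonnegative Ricci Curvature and Arbitrary Volume Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp inequality $\liminf_{r\to\infty}r^{-1}\int_{B_q(r)}R\ge 8\pi(1-\VM)$ on every complete non-compact three-manifold with nonnegative Ricci curvature and finite fundamental group, where $\VM$ is the asymptotic volume ratio. We also prove that the weighted scalar curvature formula of Chen, Xu and Zhang holds on all non-parabolic three-manifolds with nonnegative Ricci curvature, which answers their question, and that it extends to parabolic metrics on $\R^3$. Both results come from a theorem on the linking of curves at large scales. As an application, we give a potential-theoretic proof of Hamilton's pinching conjecture with no assumption on volume growth.
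\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much curvature an open manifold can carry, and how much it must carry, are two basic questions linking curvature, topology and volume growth. In dimension two they have a common answer. By the work of Cohn-Vossen \cite{CV} and Hartman \cite{Ha}, a complete metric of nonnegative curvature on $\R^2$ has total scalar curvature $4\pi(1-\VM)$. Here, in any dimension,
\[
\VM=\lim_{r\to\infty}\frac{\Vol B_q(r)}{\omega_nr^n}
\]
is the asymptotic volume ratio, and $M$ has \emph{maximal volume growth} if $\VM>0$. Yau \cite[Problem 9]{Yau} asked for an analogue in higher dimensions.

\begin{question}[Yau]\label{ques Yau}
If $M^n$ is complete with $Rc\ge0$, is $r^{2-n}\int_{B_q(r)}R$ bounded as $r\to\infty$?
\end{question}

The answer is negative. Hao--Zhu \cite{HZ} and Xu \cite{XuC} found counterexamples on $\R^3$, and Cheng \cite{Ch} found counterexamples with a pole for $n\ge4$. These examples have $\VM=0$. In this paper we prove that two sharp statements of Cohn-Vossen type nevertheless hold in dimension three for every volume growth. One is a weighted identity, and the other is an unweighted lower bound.

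Let $M^3$ be complete with $Rc\ge0$. If $M$ is non-parabolic, put $b=1/G$, where $G$ is the minimal positive Green function with pole $q$, normalized by $G\sim 1/d(q,\cdot)$. In this case $M$ is diffeomorphic to $\R^3$ (\cite{Liu}, \cite[Proposition 6.3]{CXZ}). If $M$ is parabolic and diffeomorphic to $\R^3$, let $b$ be a harmonic function on $M\setminus\{q\}$ that tends to $-\infty$ at $q$ and to $+\infty$ at infinity; its existence is recalled in Section \ref{sec formula}.

\begin{theorem}[Integral formula]\label{thm formula}
Let $M^3$ be complete with $Rc\ge0$, and either non-parabolic or diffeomorphic to $\R^3$. Then
\begin{equation}\label{eq formula}
\lim_{r\to\infty}\frac1r\int_{1\le b\le r}R\,|\nabla b|=8\pi(1-\VM).
\end{equation}
Moreover, the set of $t\in[1,r]$ for which $b^{-1}(t)$ is not a smooth sphere has measure $o(r)$.
\end{theorem}

\begin{remark}
In the non-parabolic case, the upper bound in \eqref{eq formula} is due to Xu \cite{Xu20}; see also \cite{Zhu}. For $\VM>0$ the theorem is due to Chen, Xu and Zhang \cite[Theorem 1.5, Lemma 6.5]{CXZ}, who left the non-parabolic case with $\VM=0$ as an open problem. The new content is the whole case $\VM=0$.
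\end{remark}

Our second result has no weight.

\begin{theorem}[Sharp lower bound]\label{thm lower}
Let $M^3$ be complete and non-compact, with $Rc\ge0$ and finite fundamental group. Then
\begin{equation}\label{eq lower}
\liminf_{r\to\infty}\frac1r\int_{B_q(r)}R\ \ge\ 8\pi(1-\VM).
\end{equation}
\end{theorem}

\begin{remark}
Equality holds on manifolds with a pole \cite{Xu24}, so \eqref{eq lower} is sharp for each value of $\VM$. By \cite{XuC} the left side can be infinite. The flat manifold $\R^2\times S^1$ shows that the assumption on $\pi_1$ is needed.

For $\VM>0$, \eqref{eq lower} is one half of \cite[Conjecture 1.7]{CXZ} and was obtained by Chan--Lee--Li \cite{CLL}. Under nonnegative \emph{sectional} curvature the asymptotics of the integral were studied in \cite{CLL,Hu,XuS}, where convexity is available. Again the new case is $\VM=0$. It does not follow from \eqref{eq formula}, because $|\nabla b|$ need not be asymptotically constant on the level sets of $b$.
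\end{remark}

Two models explain the constant and the difficulty. Let $N^2$ be a half-cylinder closed by a cap. Then $N^2\times\R$ carries scalar curvature $4\pi$ per unit length of its axis, which gives $8\pi r$ in a ball of radius $r$. The large level sets of a proper harmonic function are spheres. In $\R^2\times S^1$ the large level sets are tori and there is no curvature. When $\VM>0$, the level sets of $b$ have a definite amount of mean curvature, and this is what excludes tori in \cite{CXZ}. When $\VM=0$ that term vanishes, and the Gauss--Bonnet formula is consistent with both models.

One must therefore show that a metric on $\R^3$ cannot imitate $\R^2\times S^1$ or $T^2\times\R$ along a sequence of scales, with new loops appearing and old ones becoming contractible between the scales. We do this with linking numbers. Let $W(r)$ be the union of $\overline{B_q(r)}$ and the bounded components of its complement.

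\begin{theorem}[Unlinking at large scales]\label{thm link}
Let $M$ be diffeomorphic to $\R^3$ and complete, with $Rc\ge0$ and $\VM=0$. There are $\Lambda>1$ and $r_0>0$ such that, for $r\ge r_0$, every closed curve in $W(r)$ has linking number zero with every closed curve in $M\setminus W(\Lambda r)$.
\end{theorem}

Theorem \ref{thm lower} and its version for annuli turn upper bounds on scalar curvature into lower bounds on volume.

\begin{cor}\label{cor volume}
Let $M^3$ be as in Theorem \ref{thm lower}.
\begin{enumerate}
\item[(i)] If $\liminf_{r\to\infty}r^{-1}\int_{B_q(r)}R<8\pi$, then $M$ is diffeomorphic to $\R^3$ and has maximal volume growth.
\item[(ii)] If $R\le K_0\,d(q,\cdot)^{-\alpha}$ outside a compact set, with $K_0>0$ and $0\le\alpha\le2$, then $\liminf_{r\to\infty}r^{-1-\alpha}\Vol B_q(r)>0$. For $\alpha=0$ this lower limit is at least $8\pi/K_0$.
\end{enumerate}
\end{cor}

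Part (i) was proved for nonnegative sectional curvature in \cite{CLL}. Paraboloids and the capped round cylinder show that the exponents and constants are optimal. If a complete metric on $\R^3$ has $Rc\ge0$ and $R$ lies between two positive constants, then \eqref{eq lower} and the upper bound of Munteanu--Wang \cite{MW} show that the limit exists and equals $8\pi$.

Hamilton's pinching conjecture was proved by Ricci flow in \cite{Lo,DSS,LT}. The level set proofs in \cite{HK,CXZ} assume a lower bound on volume growth. Theorem \ref{thm formula} removes that assumption.

\begin{cor}\label{cor pinch}
A complete non-compact three-manifold with $Rc\ge\epsilon Rg\ge0$ for some $\epsilon>0$ is flat.
\end{cor}

We now describe the proofs and their sources. When $\VM=0$, the blow-down limits of $M$ have dimension one or two. A closed curve defines, through its linking number, a cyclic cover of its complement. In a two-dimensional limit, a short loop that links a distant curve makes this cover non-collapsed, and this would force $\VM>0$. In a one-dimensional limit, a linking loop can be moved arbitrarily far out. These two facts give Theorem \ref{thm link}. Gaining a dimension by unwrapping a short loop is an idea familiar from Kapovitch--Wilking \cite{KW} and Naber--Zhang \cite{NZ}, and blowing down at a critical scale goes back to Pan \cite{Pan}.

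Next we must exclude handles of a level set that are too small to be seen in the limit. For two-dimensional limits we cut the level set along one almost geodesic circle and use the parity of the Euler characteristic. For one-dimensional limits we use the slicing theorem of Cheeger--Naber \cite{CN}. Bru\`e--Pigati--Semola \cite{BPS} used that theorem to control the topology of level sets in the non-collapsed case.

The combination of the Bochner and Gauss--Bonnet formulas on level sets is as in \cite{Xu20,St,CXZ}. To reach the constant $8\pi$ in \eqref{eq lower}, we apply it to a quasilinear potential whose gradient is at most $1+\epsilon$.

The paper is organized as follows. Section \ref{sec prelim} collects known results, and Section \ref{sec link} proves Theorem \ref{thm link}. Sections \ref{sec one} and \ref{sec two} study level sets near one- and two-dimensional limits. Theorems \ref{thm formula} and \ref{thm lower} are proved in Sections \ref{sec formula} and \ref{sec lower}.

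From now on, unless stated otherwise, \emph{$M$ is diffeomorphic to $\R^3$ and complete, with $Rc\ge0$ and $\VM=0$}. We write $\rho=d(q,\cdot)$ and fix a ray $\sigma$ from $q$. The symbol $\Psi$ denotes quantities that tend to zero with the parameter $\delta$ in use.

\section*{Part I. Topology at large scales}

\section{Blow-down limits and level sets}\label{sec prelim}

The set $W(s)$ is compact, and it contains every minimizing geodesic from $q$ to one of its points. Its boundary lies in $\{\rho=s\}$ and contains $\sigma(s)$. If a simply connected manifold is the union of two closed connected sets, their intersection is connected. Hence
\begin{equation}\label{eq connected}
\partial W(s)\ \text{is connected.}
\end{equation}

A \emph{blow-down sequence} is a sequence $g_i=r_i^{-2}g$, $r_i\to\infty$, such that $(M,g_i,q,m_i)$ converges in the pointed measured Gromov--Hausdorff sense to a space $(X,q_\infty,m)$. Here $m_i$ is the volume measure, normalized on the unit ball. Along such a sequence all metric quantities refer to $g_i$. We put $W_i(s)=W(r_is)$ and $\sigma_i(s)=\sigma(r_is)$, and we assume that $\sigma_i$ converges to a ray $\sigma_\infty$. We pass to subsequences freely. Since $\VM=0$, the $g_i$-volumes of balls of fixed radius tend to zero.

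A smooth map $U:B_x(s)\to\R^j$ is \emph{$\delta$-splitting} if
\[
\fint_{B_x(s)}\Big(\sum_{k,l}\big|\langle\nabla U_k,\nabla U_l\rangle-\delta_{kl}\big|+s^2|\nabla^2U|^2\Big)\le\delta .
\]
It is \emph{harmonic $\delta$-splitting} if it is also harmonic and $|\nabla U_k|\le1+\delta$. We use the following results for three-manifolds with $Rc\ge0$.

\begin{enumerate}
\item[(F1)] (\cite{CC96,Co97}.) Let $Y$ be a pointed limit of such manifolds, in which balls of radii tending to infinity are relatively compact. If $Y$ contains a line, it splits off that line. A $1$-Lipschitz function that grows with unit speed along the line is then the corresponding coordinate. If some tangent cone of $Y$ is $\R^3$, the volumes of the unit balls do not tend to zero.

\item[(F2)] (\cite{CC97,CoN,KL,De}.) There is $k=\dim X\in\{1,2\}$ such that at $m$-almost every point all tangent cones of $X$ are $\R^k$. If $k=1$, then $X$ is a half-line or a line. Geodesics in $X$ do not branch.

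\item[(F3)] (\cite{Che}.) Let $k=2$ and let $f$ be Lipschitz on $X$. At almost every $y$, each blow-up of $(X,f-f(y))$ is $\R^2$ with a linear function of slope $|\nabla f|(y)$. If $|\nabla f|=0$ almost everywhere, then $f$ is constant.

\item[(F4)] (\cite{CC96}, \cite[Lemma 1.21]{CN}.) Let $j\le2$. If $B_x(s/\delta)$ is $\delta s$-close to a ball in $\R^j\times Y$, there is a harmonic $\Psi$-splitting map on $B_x(8s)$ that is $\Psi s$-close to the projection to $\R^j$. Conversely, if $U$ is $\delta$-splitting on $B_x(100s)$ and $|\nabla U|\le\Lambda_0$, then $U$ is the $\R^j$-component of a $\Psi s$-approximation from $B_x(5s)$ to a ball in some $\R^j\times Y$. Here $\Psi$ also depends on $\Lambda_0$. (The converse is usually stated for harmonic maps. The general case follows by harmonic replacement, which changes $U$ by a map of small Dirichlet energy.)

\item[(F5)] (\cite[Theorem 1.23]{CN}.) For each $\epsilon>0$ there is $\delta>0$ with the following property. Let $h$ be a harmonic $\delta$-splitting function on $B_x(2s)$ with $h(x)=0$. Then for all $t\in(-s,s)$ outside a set of measure $\epsilon s$, all $y\in B_x(s)\cap h^{-1}(t)$ and all $s'\le s$, a constant multiple of $h$ is harmonic $\epsilon$-splitting on $B_y(s')$.
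\end{enumerate}

Let $t$ be a regular value of a function $f$ with compact level set. Let $\vec n$, $\Pi$ and $K$ be the unit normal, second fundamental form and Gauss curvature of $f^{-1}(t)$. Define the scale-invariant quantity
\[
e_f(t)=\int_{f=t}\big(|\Pi|^2+Rc(\vec n,\vec n)\big).
\]
The Gauss equation $R=2K+2Rc(\vec n,\vec n)-2\det\Pi$ and $R\ge0$ give
\begin{equation}\label{eq Gauss}
\int_{f=t}K_-\le e_f(t),\qquad \int_{f=t}|R-2K|\le2e_f(t).
\end{equation}

\begin{definition}
A regular value $t$ of $f$ is \emph{exceptional} if $e_f(t)\le1$ and no component of $f^{-1}(t)$ is a sphere.
\end{definition}

\begin{lemma}\label{lem Bochner}
Let $h$ be harmonic, and let $\eta\ge0$ be smooth with $\eta(h)$ compactly supported. Then $\int\eta(t)e_h(t)\,dt\le\int\eta''(h)|\nabla h|^3$.
\end{lemma}

\begin{proof}
Put $v_\delta=(|\nabla h|^2+\delta)^{1/2}$. The Bochner formula gives $\Delta v_\delta\ge0$, and
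\[
\Delta v_\delta\ge v_\delta^{-1}|\nabla h|^2\big(|\Pi|^2+Rc(\vec n,\vec n)\big)
\]
where $\nabla h\ne0$. Multiply by $\eta(h)$, integrate by parts and let $\delta\to0$. The coarea formula gives the claim.
\end{proof}

\section{Linking numbers}\label{sec link}

For a closed curve $\Gamma\subset M$, let $M_\Gamma$ be the cover of $M\setminus\Gamma$ associated with the kernel of $\lk(\cdot,\Gamma)$. Its deck group is infinite cyclic or trivial. We say that $\beta$ \emph{links} $\Gamma$ if $\lk(\beta,\Gamma)\ne0$. Let $\ell_\Gamma(x)$ be the infimum of the lengths of the loops at $x$ that link $\Gamma$.

Fix a blow-down sequence. Curves $\Gamma_i$ \emph{avoid} a set $O\subset X$ if no point of $O$ is a subsequential limit of points of $\Gamma_i$.

\begin{lemma}\label{lem move}
Suppose that $\Gamma_i$ avoid a connected open set $O\subset X$. If $\ell_{\Gamma_i}(x_i)\to0$ for one sequence $x_i$ converging to a point of $O$, then the same holds for every such sequence.
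\end{lemma}

\begin{proof}
Suppose $d(x,\Gamma)>5s$ and $d(x,y)\le s$, and let a loop at $x$ of length $l<s$ link $\Gamma$. Let $T$ be its deck transformation. Choose lifts $\tilde x,\tilde y\in M_\Gamma$ at distance at most $s$, and put $a=\min\{\ell_\Gamma(y),s\}$. The points $T^j\tilde y$, $0\le j\le s/l$, are $a$-separated and lie within $3s$ of $\tilde y$. The balls of radius $a/2$ about them are congruent. The Bishop--Gromov inequality in $B_{\tilde y}(4s)$ gives $s/l\le(8s/a)^3$. Thus
\[
\min\{\ell_\Gamma(y),s\}\le8s\,(l/s)^{1/3}.
\]
Apply this finitely many times along a path in $O$.
\end{proof}

\begin{prop}\label{prop base}
Suppose $\dim X=2$ and that $\Gamma_i$ avoid $q_\infty$. Then $\liminf\ell_{\Gamma_i}(q)>0$.
\end{prop}

\begin{proof}
Assume $\ell_{\Gamma_i}(q)\to0$, and choose $s>0$ with $d(q,\Gamma_i)>10s$ for large $i$.

\step1 Fix $\lambda>0$. The loops in the $g$-ball of radius $\lambda$ about $q$ are contractible in a fixed compact set, which misses $\Gamma_i$ for large $i$. So this ball lifts isometrically to $M_{\Gamma_i}$. By the Bishop--Gromov inequality, the volume ratio of $B_{\tilde q}(5s)\subset M_{\Gamma_i}$ is at most that of this $g$-ball. Let $\lambda\to\infty$ and use $\VM=0$. We obtain
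\begin{equation}\label{eq collapsed}
\Vol B_{\tilde q}(5s)\to0 .
\end{equation}

\step2 Choose $y\in B_{q_\infty}(s)$ with tangent cone $\R^2$, and let $y_i\to y$. By Lemma \ref{lem move}, $\ell_{\Gamma_i}(y_i)\to0$. Now rescale by factors that tend to infinity so slowly that
\begin{itemize}
\item $(M,y_i)$ converges to $\R^2$;
\item $\ell_{\Gamma_i}(y_i)$ still tends to zero;
\item the unit balls about lifts $\tilde y_i$ still have volumes tending to zero.
\end{itemize}
The last condition is possible by \eqref{eq collapsed}.

The covers $(M_{\Gamma_i},\tilde y_i)$ converge to a space $Y$, and the covering maps converge to a $1$-Lipschitz map $\pi:Y\to\R^2$. The coordinate axes lift to lines in $Y$. By (F1), $Y=\R^2\times Z$ and $\pi$ is the projection.

Let $T_i$ be a nontrivial deck transformation with $d(\tilde y_i,T_i\tilde y_i)\to0$. It has infinite order, so the orbit of $\tilde y_i$ leaves the closed unit ball, in steps of length $o(1)$. Hence $\pi^{-1}(0)$ contains a point at distance $1$ from the base point, and $Z$ contains a nontrivial segment. At an interior point of this segment the tangent cones of $Y$ split off $\R^3$. This contradicts (F1).
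\end{proof}

\begin{lemma}\label{lem ray}
Suppose $\dim X=1$ and $0<a_1<a_2$. Let $\Gamma_i\subset W_i(a_1)$ be linked by loops $\beta_i\subset M\setminus W_i(a_2)$. Then for every $L>a_2$ and all large $i$, some loop in $M\setminus W_i(L)$ links $\Gamma_i$.
\end{lemma}

\begin{proof}
A metric sphere in $X$ has at most two points. So \eqref{eq connected} shows that $\partial W_i(a_2)$ converges to the point $\sigma_\infty(a_2)$. A minimizing geodesic from $q$ to a point $x\notin W_i(a_2)$ crosses $\partial W_i(a_2)$. Hence every such $x$ with $\rho(x)\le L+1$ is within $o(1)$ of $\sigma_i(\rho(x))$.

Divide $\beta_i$ into arcs of length $o(1)$. Join each vertex $x$ with $\rho(x)\le L+1$ to $\sigma_i(\rho(x))$ by a minimizing geodesic, and cancel the backtracking along $\sigma_i$. This writes $\beta_i$, in $H_1(M\setminus\Gamma_i)$, as a sum of loops of length $o(1)$ based on $\sigma_i([a_2,L+1])$, and at most one loop in $M\setminus W_i(L)$.

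If the last loop links $\Gamma_i$, we are done. Otherwise one of the short loops does. The curves $\Gamma_i$ avoid the open interval $\sigma_\infty((a_1,\infty))$. So Lemma \ref{lem move} gives a loop of length $o(1)$ at $\sigma_i(L+1)$ that links $\Gamma_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm link}]
Suppose the theorem fails. Then there are $s_i\to\infty$ and closed curves $\Gamma_i\subset W(s_i)$ such that
\[
r_i:=\sup\{s:\ \text{some loop in $M\setminus W(s)$ links $\Gamma_i$}\}
\]
satisfies $r_i/s_i\to\infty$. The number $r_i$ is finite, because $\Gamma_i$ is contractible in a compact set. Blow down at the scales $r_i$. There are loops $\beta_i\subset M\setminus W_i(1/2)$ that link $\Gamma_i$, and there is no such loop in $M\setminus W_i(2)$. By Lemma \ref{lem ray}, $\dim X=2$.

We claim that $W(s_i)$ converges to the point $q_\infty$. Otherwise there are $c>0$ and $x_i\in W(s_i)$ with $\rho(x_i)=c$; let $x_i\to x$. Every path from $B_{x_i}(c/2)$ to $\sigma_i(1)$ meets $\overline{B_q(s_i/r_i)}$. Hence $d(x',\sigma_\infty(1))=d(x',q_\infty)+1$ for all $x'\in B_x(c/2)$. Since geodesics do not branch, $B_x(c/2)$ lies on a single geodesic. This contradicts $\dim X=2$.

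It follows that $\Gamma_i$ is homologous, in the complement of $\beta_i$, to a sum of loops at $q$ of length $o(1)$. One of them links $\beta_i$, so $\ell_{\beta_i}(q)\to0$. But the curves $\beta_i$ avoid $q_\infty$, which contradicts Proposition \ref{prop base}.
\end{proof}

\section{Level sets near one-dimensional limits}\label{sec one}

The next lemma moves a linking loop away from a surface, through arbitrarily many scales.

\begin{lemma}\label{lem push}
There is a universal $\eta>0$ with the following property. Let $\Sigma\subset M$ be compact, let $D=d(\cdot,\Sigma)$, and let $\mathcal U$ be a union of components of $\{0<D<s_1\}$. Suppose that for each $x\in\mathcal U$ there is $x'\in M$ with
\begin{equation}\label{eq raise}
d(x,x')\le D(x),\qquad D(x')\ge(2-\eta)D(x).
\end{equation}
If a closed curve $\Gamma\subset\Sigma$ is linked by a loop in $\mathcal U$, then it is linked by a loop in $\mathcal U\cap\{D>s_1/10\}$.
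\end{lemma}

\begin{proof}
\step1 Let $c_x$ be a unit-speed minimizing geodesic from $x$ to $x'$. Continue it to negative times by a shortest geodesic from $x$ to $\Sigma$. By \eqref{eq raise},
\begin{equation}\label{eq vertical}
|D(c_x(t))-D(x)-t|\le\eta D(x)\qquad\text{for }|t|\le D(x)/2 .
\end{equation}
We claim that there is a universal $\lambda\in(0,1/100)$ such that the following holds with $\eta=\lambda^2$. Let $x,y\in\mathcal U$ with $d_0/2\le D(x)\le3d_0$, and let $\tilde x,\tilde y\in M_\Gamma$ be lifts at distance at most $\eta d_0$. Then the lifts of $c_x$ and $c_y$ from these points satisfy
\begin{equation}\label{eq together}
d\big(\tilde c_x(\lambda d_0),\tilde c_y(\lambda d_0)\big)\le\lambda d_0/2 .
\end{equation}

If not, take counterexamples with $\lambda\to0$, and rescale so that $\lambda d_0=1$. Balls about $\tilde x$ of radii tending to infinity are relatively compact in $M_\Gamma$. The lift of $D-D(x)$ converges to a $1$-Lipschitz function. By \eqref{eq vertical}, $\tilde c_x$ and $\tilde c_y$ converge to lines through the base point along which this function grows with unit speed. By (F1) the two lines coincide. This proves the claim.

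\step2 Let $d_0>0$ be the supremum of $\min_\beta D$ over the loops $\beta\subset\mathcal U$ that link $\Gamma$. Suppose $d_0\le s_1/10$. Choose such a loop with $\min_\beta D>(1-\eta)d_0$, and divide it into arcs of length less than $\eta d_0$.

At each vertex $x$ with $D(x)<3d_0$, insert the path $c_x|_{[0,\lambda d_0]}$ followed by its reverse, and regard $c_x(\lambda d_0)$ as the new vertex. If at most one end of an arc was moved, then $D>2d_0$ on the resulting arc. If both ends were moved, lift the resulting arc to $M_\Gamma$, and replace it by the projection of a minimizing geodesic with the same ends. By \eqref{eq vertical} and \eqref{eq together}, on this geodesic
\[
D\ge(1-\eta)d_0+\lambda d_0-3\eta d_0-\tfrac12\lambda d_0>d_0 .
\]
The new loop lies in $\mathcal U$, has the same linking number with $\Gamma$, and satisfies $\min D>d_0$. This contradicts the definition of $d_0$.
\end{proof}

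\begin{prop}\label{prop one}
For each $\epsilon>0$ there is $\delta\in(0,\epsilon)$ with the following property. Suppose $\dim X=1$ and $0<s<\delta s_0$. Let $h_i$ be harmonic on $B_{\sigma_i(s_0)}(8s)$, with $|h_i-(\rho-s_0)|\le\delta s$. Then, for large $i$:
\begin{enumerate}
\item[(i)] $|\nabla h_i|\le1+\epsilon$ on $B_{\sigma_i(s_0)}(2s)$;
\item[(ii)] every $t\in(-s/2,s/2)$ outside a set of measure $\epsilon s$ is a regular value, and $h_i^{-1}(t)$ is a nonempty union of spheres.
\end{enumerate}
\end{prop}

\begin{proof}
\step1 By (F4), $h_i$ is $\Psi s$-close to a harmonic $\Psi$-splitting function. Apply the Cheng--Yau estimate \cite{CY} and the Bochner formula to the difference. It follows that $h_i$ is itself harmonic $\Psi$-splitting on $B_{\sigma_i(s_0)}(2s)$. This gives (i).

For $|t|<s/2$ the set $\Sigma=h_i^{-1}(t)$ is nonempty, compact and contained in $B_{\sigma_i(s_0)}(s)$. Let $t$ be a regular value that satisfies the conclusion of (F5) with parameter $\Psi$. This excludes a set of measure $\Psi s$. Put
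\[
D=d(\cdot,\Sigma),\qquad \mathcal U=\{0<D<s/100\}\cap\{h_i>t\}.
\]

We verify \eqref{eq raise}. Let $x\in\mathcal U$, let $d=D(x)$, and let $y\in\Sigma$ be nearest to $x$. A positive multiple $\hat h$ of $h_i-t$ is harmonic $\Psi$-splitting on $B_y(100d)$. By (F4), on $B_y(5d)$ it is the first coordinate of a product, up to an error $\Psi d$. Moving from $x$ in the negative direction, we reach $\{\hat h<0\}$ within distance $\hat h(x)+\Psi d$. Hence $\hat h(x)\ge(1-\Psi)d$. Moving in the positive direction, we find $x'$ with $d(x,x')\le d$ and $\hat h(x')\ge(2-\Psi)d$. Since $|\nabla\hat h|\le1+\Psi$, this gives \eqref{eq raise} when $\delta$ is small.

\step2 Suppose that for infinitely many $i$ some such $\Sigma$, at a level $t_i$, has a component of positive genus. That component contains simple closed curves $F,F'$ that cross exactly once. Denote by $\pm$ the push-offs towards $\{\pm(h_i-t_i)>0\}$. Then
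\[
\lk(F^+,F')-\lk(F^-,F')=\pm1,\qquad \lk(F^-,F')=\lk(F,F'^+).
\]
So one of the curves $F,F'$, call it $\Gamma_i$, is linked by a loop in $\mathcal U$. By Lemma \ref{lem push} it is linked by a loop $\beta_i\subset\mathcal U$ on which $D>s/1000$.

Since $X$ is an interval and $|h_i-(\rho-s_0)|\le\delta s$, we have $\rho\le s_0+t_i+\delta s$ on $\Gamma_i$. For small $\delta$ we also have $\rho\ge s_0+t_i+s/2000$ on $\beta_i$, and $\beta_i$ is $o(1)$-close to $\sigma_i$. Along a subsequence, therefore, $\Gamma_i\subset W_i(a_1)$ and $\beta_i\subset M\setminus W_i(a_2)$ for fixed $a_1<a_2$. Lemma \ref{lem ray} with $L>\Lambda a_2$ contradicts Theorem \ref{thm link}.
\end{proof}

\section{Level sets near two-dimensional limits}\label{sec two}

We first show that most fibers of a splitting map to $\R^2$ are connected.

\begin{lemma}\label{lem fiber}
Given $\Lambda_0,\epsilon>0$, there is $\delta>0$ with the following property. Let $U:B_p(400)\to\R^2$ be $\delta$-splitting, in a complete three-manifold with $Rc\ge0$. Assume $|\nabla U|\le\Lambda_0$ and $\big||U|-d(p,\cdot)\big|\le\delta$. Then for all $a\in(-1,1)^2$ outside a set of measure $\epsilon$, the fiber $U^{-1}(a)$ is a single embedded circle, and its curvature is at most $C|\nabla^2U|$.
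\end{lemma}

\begin{proof}
\step1 Call a ball $B_z(s)$, with $z\in B_p(5)$ and $s\le3$, \emph{bad} if $s\fint_{B_z(s)}|\nabla^2U|^2>\sqrt\delta$. Call a value $a$ \emph{bad} if $|U(z)-a|\le s$ for some bad ball $B_z(s)$.

By Vitali's lemma there are disjoint bad balls $B_{z_j}(s_j)$ such that the discs of radii $C(\Lambda_0)s_j$ about the points $U(z_j)$ cover the bad values. The Bishop--Gromov inequality gives $s_j^3\le C\Vol B_{z_j}(s_j)/\Vol B_p(400)$. Therefore
\[
\sum_js_j^2\le C\delta^{-1/2}\fint_{B_p(400)}|\nabla^2U|^2\le C\sqrt\delta .
\]
So the bad values have measure less than $\epsilon$ when $\delta$ is small.

\step2 Let $a\in(-1,1)^2$ not be bad, and suppose $|U(z)-a|\le s\le3$. Then $s'\fint_{B_z(s')}|\nabla^2U|^2\le C\sqrt\delta$ for all $s'\in[s,300]$. By the Poincar\'e inequality, the averages of $\langle\nabla U_k,\nabla U_l\rangle$ on $B_z(s')$ and on $B_z(s'/2)$ differ by at most $C(\Lambda_0)\delta^{1/4}\sqrt{s'}$. Summing over dyadic radii, we find that $U$ is $\Psi$-splitting on every such ball $B_z(s')$.

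Let $s\to0$ at a point of $U^{-1}(a)$. We see that the Gram matrix of $U$ is $\Psi$-close to the identity there. Thus $U^{-1}(a)$ is a compact one-manifold. Differentiating $U$ twice along it gives the curvature bound.

\step3 If $|U(z)-a|=s\le3$, then (F4) gives $z'\in B_z(2s)$ with $|U(z')-a|\le s/2$. By iteration,
\begin{equation}\label{eq open}
d(z,U^{-1}(a))\le4|U(z)-a| .
\end{equation}
Taking $z=p$ shows that the fiber is nonempty.

Suppose it is disconnected. Choose points $y,y'$ in different components at the least possible distance $s$; then $s<3$. Let $z$ be a midpoint of $y$ and $y'$. By (F4) on $B_y(5s)$, we have $|U(z)-a|\le\Psi s$. By \eqref{eq open}, the fiber contains a point at distance less than $s$ from both $y$ and $y'$. This contradicts the choice of $s$.
\end{proof}

\begin{prop}\label{prop two}
Suppose $\dim X=2$. Let $f_i:M\to[a_1,a_2]$ be uniformly Lipschitz, smooth on $\{a_1<f_i<a_2\}$, and convergent to a function $f$ on $X$. Assume that:
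\begin{enumerate}
\item[(i)] $f_i(q)=a_1$, and $f_i=a_2$ outside $W_i(L)$ for some fixed $L$;
\item[(ii)] the measures $|\nabla^2f_i|^2m_i$ on $\{a_1<f_i<a_2\}$ are uniformly bounded on each ball about $q$;
\item[(iii)] $\{f<t\}$ is connected for each $t\in(a_1,a_2)$.
\end{enumerate}
Then the measure of the set $\mathcal E_i\subset(a_1,a_2)$ of exceptional values of $f_i$ tends to zero.
\end{prop}

\begin{proof}
Otherwise the indicator functions of $\mathcal E_i$ converge weakly, along a subsequence, to a function $\psi$ that is not almost everywhere zero. Let $\mathcal T$ be the set of Lebesgue points of $\psi$ at which $\psi>0$. We may also assume that the measures in (ii) converge to a measure $\nu$.

\step1 We choose a regular point from which infinity can be reached through larger values of $f$. Put $z=\sigma_\infty(2\Lambda L)$, with $\Lambda$ as in Theorem \ref{thm link}, and define
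\[
\hat f(x)=\sup\{\min\nolimits_cf:\ c\text{ is a path in $X$ from $x$ to }z\}.
\]
Then $\hat f\le f$, $\hat f(q_\infty)=a_1$ and $\hat f(z)=a_2$. Also, $\hat f$ is Lipschitz, and it is locally constant on $\{\hat f<f\}$.

Let $\Theta$ be a primitive of the indicator function of $\mathcal T$. Then $\Theta\circ\hat f$ is not constant. By (F3) and the chain rule, the set $\{\hat f\in\mathcal T,\ |\nabla\hat f|>0\}$ has positive measure. Hence there is $y\in X$ such that
\begin{itemize}
\item $t_0:=f(y)\in\mathcal T$ and $\kappa:=|\nabla f|(y)>0$;
\item the blow-up statement in (F3) holds for $f$ at $y$;
\item $y$ is a density point of $\{\hat f=f\}$, so that $f-\hat f=o(d(y,\cdot))$;
\item $\nu(\overline{B_y(s)})/m(B_y(s))$ stays bounded as $s\to0$.
\end{itemize}

\step2 Let $y_i\to y$. Fix a small $s>0$, rescale distances by $1/s$, and put $u_i=(f_i-t_0)/(\kappa s)$. For large $i$, a large ball about $y_i$ is close to a disc in $\R^2$, and $u_i$ is close to the first coordinate. The average of $|\nabla^2u_i|^2$ on $B_{y_i}(1000)$ is $O(s^2)$.

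Let $(h_i,w_i)$ be the harmonic splitting map given by (F4). The difference $u_i-h_i$ is uniformly small, and its Laplacian is small on average. By the Caccioppoli inequality, its gradient is small on average. Hence $U_i=(u_i,w_i)$ satisfies the hypotheses of Lemma \ref{lem fiber}, with $\Lambda_0$ independent of $s$ and with $\delta$ as small as we wish.

Choose $\epsilon=\psi(t_0)/2$ in that lemma, and now keep $s$ fixed. If $s$ is small, then for large $i$ there is a set of pairs $(t,c)\in(-1,1)^2$, of measure at least $\psi(t_0)$, such that $t$ is exceptional for $u_i$ and $U_i^{-1}(t,c)$ is as in the lemma.

The volume of $B_{y_i}(400)$ tends to zero. So the coarea formula gives
\[
\int_{(-3,3)\times(-1,1)}\Big(\int_{U_i^{-1}(a)}\big(1+|\nabla^2U_i|\big)\Big)\,da\longrightarrow0 .
\]
By Chebyshev's inequality and Sard's theorem, we can choose such a pair $(t_i,c_i)$, and numbers $t_i^\pm$ with $\pm t_i^\pm\in(2,3)$, so that:
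\begin{itemize}
\item $c_i$ is a regular value of $w_i$, and $(t_i^\pm,c_i)$ are regular values of $U_i$;
\item the circle $F_i=U_i^{-1}(t_i,c_i)$ has total curvature $o(1)$;
\item the one-manifolds $F_i^\pm=U_i^{-1}(t_i^\pm,c_i)$ have length $o(1)$.
\end{itemize}
Let $\Sigma_i$ be the component of $\{u_i=t_i\}$ that contains $F_i$. It is a closed orientable surface in $W_i(L)$.

\step3 We claim that $F_i$ separates $\Sigma_i$ for large $i$. If not, some closed curve $\Gamma_i\subset\Sigma_i$ crosses $F_i$ exactly once. The compact surface $\{w_i=c_i,\ t_i^-\le u_i\le t_i^+\}$ has oriented boundary $F_i^+-F_i^-$, and it meets $\Sigma_i$ transversally in $F_i$. Hence
\[
\lk(F_i^+,\Gamma_i)-\lk(F_i^-,\Gamma_i)=\pm1 .
\]
The curves $\Gamma_i$ avoid the open sets $\{f<t_0-\kappa s\}$ and $\{f>t_0+\kappa s\}$.

Suppose that a component of $F_i^-$ links $\Gamma_i$ for infinitely many $i$. These components converge to a point of $\{f<t_0-\kappa s\}$. By (iii) this set is connected, and it contains $q_\infty$. Lemma \ref{lem move} gives $\ell_{\Gamma_i}(q)\to0$, which contradicts Proposition \ref{prop base}.

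So a component of $F_i^+$ links $\Gamma_i$. These components converge to a point $y^+$ with $f(y^+)\ge t_0+2\kappa s$. Since $f-\hat f=o(d(y,\cdot))$ and $s$ is small, $\hat f(y^+)>t_0+\kappa s$. Thus $y^+$ and $z$ lie in the same component of $\{f>t_0+\kappa s\}$. Lemma \ref{lem move} gives a loop of length $o(1)$ at $\sigma_i(2\Lambda L)$ that links $\Gamma_i\subset W_i(L)$. This contradicts Theorem \ref{thm link}, and the claim is proved.

\step4 Let $\Sigma'$ be either side of $F_i$ in $\Sigma_i$. It is orientable and has one boundary circle, so $\chi(\Sigma')$ is odd. Since $t_i$ is exceptional, \eqref{eq Gauss} and the Gauss--Bonnet formula give
\[
2\pi\chi(\Sigma')=\int_{\Sigma'}K+\int_{F_i}k_g\ge-1-o(1)>-2\pi .
\]
Hence $\chi(\Sigma')=1$. Both sides are discs, so $\Sigma_i$ is a sphere. This contradicts the fact that $t_i$ is exceptional.
\end{proof}

\section*{Part II. Integral of scalar curvature}

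\section{The integral formula}\label{sec formula}

If $M$ is non-parabolic, put $u=-G$. If $M$ is parabolic, put $u=b$. In both cases $u$ is harmonic on $M\setminus\{q\}$, tends to $-\infty$ at $q$, and tends to its supremum at infinity. In the non-parabolic case the last property follows from the Li--Yau estimate \cite{LY}.

In the parabolic case such a function exists for the following reason. The negative of a Li--Tam Green function \cite{LTa} is bounded below outside a ball, and it is unbounded above by parabolicity. The Harnack inequality on the connected sets $\partial W(s)$, together with the maximum principle, shows that it tends to $+\infty$.

By the maximum principle, the sets $\{u<t\}\cup\{q\}$ and $\{u>t\}$ are connected. As in \eqref{eq connected}, every regular level set of $u$ is connected. The flux $\int_{u=t}|\nabla u|$ is independent of $t$.

\begin{lemma}\label{lem error}
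We have $\int_1^re_b(t)\,dt=o(r)$.
\end{lemma}

\begin{proof}
In the parabolic case the Cheng--Yau estimate gives $|\nabla u|\le Cu/\rho=o(u)$ at infinity. Apply Lemma \ref{lem Bochner} with $\eta=1$ on $[\tau,2\tau]$, supported in $[\tau/2,3\tau]$. Since $\int_{\tau/2<u<3\tau}|\nabla u|^2\le C\tau$, we get $\int_\tau^{2\tau}e_u=o(1)$ as $\tau\to\infty$.

In the non-parabolic case $|\nabla G|\le CG/\rho$, and $G\ge c\rho^2/\Vol B_q(\rho)$ by \cite{LY}. Since $\VM=0$, this gives $|\nabla G|=o(G^2)$ at infinity. The same cutoff gives $\int_\tau^{2\tau}e_G=o(\tau)$ as $\tau\to0$. Equivalently, $\int_{r/2}^re_b=o(r)$ as $r\to\infty$.

In both cases, sum over dyadic intervals.
\end{proof}

\begin{lemma}\label{lem density}
The exceptional values of $b$ in $[1,r]$ have measure $o(r)$.
\end{lemma}

\begin{proof}
\step1 Let $\mu_-(s)$ and $\mu_+(s)$ be the minimum and maximum of $u$ on $\partial W(s)$. Then $u\le\mu_+(s)$ in $W(s)$, and $u\ge\mu_-(s)$ outside $W(s)$. Both functions are nondecreasing.

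For $L\ge1$, the set $\partial W(s)\cup\sigma([s,Ls])\cup\partial W(Ls)$ is connected. It is covered by at most $C(L)$ balls of radius $s/8$ centered on it. Apply the Harnack inequality to $u-\mu_-(s/2)$ along these balls. This gives
\begin{equation}\label{eq Harnack}
\mu_+(Ls)-\mu_-(s/2)\le C(L)\big(\mu_-(s)-\mu_-(s/2)\big).
\end{equation}
Put $\omega(r)=\mu_-(r/2)-\mu_-(r/4)>0$, and let $\mathcal E$ be the set of exceptional values of $u$. We will prove that
\begin{equation}\label{eq window}
\big|\mathcal E\cap[\mu_+(r),\mu_+(2r)]\big|=o(\omega(r)),\qquad r\to\infty .
\end{equation}

\step2 Suppose that \eqref{eq window} fails along a blow-down sequence $r_i$. Put
\[
h_i=\frac{u-\mu_-(r_i/4)}{\omega(r_i)} .
\]
Outside $W_i(1/4)$ these functions are nonnegative and harmonic. By \eqref{eq Harnack} they are uniformly bounded on bounded subsets of $M\setminus W_i(1/2)$. We may assume that their minima and maxima on $\partial W_i(2^j)$ converge to numbers $\bar\mu_\pm(2^j)$, for all $j\ge0$.

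Since \eqref{eq window} fails, there are numbers $\bar\mu_+(1)<a_1<a_2<\bar\mu_+(2)$ such that the exceptional values of $h_i$ in $(a_1,a_2)$ have measure bounded below.

There is $L$ with $\bar\mu_-(L)>a_2$. Otherwise $\bar\mu_-(2^j)$ would converge to a limit at most $a_2$. By \eqref{eq Harnack}, $\bar\mu_+(2^j)$ would have the same limit, which contradicts $\bar\mu_+(2)>a_2$.

Let $f_i=\min\{\max\{h_i,a_1\},a_2\}$. Then $f_i=a_1$ on $W_i(1)$, and $f_i=a_2$ outside $W_i(L)$. By the Cheng--Yau estimate the $f_i$ are uniformly Lipschitz, so we may assume $f_i\to f$.

\step3 Suppose $\dim X=1$. Let $\psi$ be a weak limit of the indicator functions of the exceptional sets. The Lipschitz function $f\circ\sigma_\infty$ takes every value in $(a_1,a_2)$, and the image of the set where it has no nonzero derivative is null. So there is $s_0$ at which it has a derivative $\kappa\neq0$, and such that $t_0=f(\sigma_\infty(s_0))$ is a Lebesgue point of $\psi$ with $\psi(t_0)>0$.

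For small $s$, Proposition \ref{prop one} applies to $(h_i-t_0)/\kappa$. It shows that $\psi(t_0)\le\epsilon$ for every $\epsilon>0$, a contradiction.

\step4 Suppose $\dim X=2$. We check the hypotheses of Proposition \ref{prop two}. Condition (i) was shown in Step (2), and (ii) follows from the Bochner formula.

For (iii), let $P$ be a component of $\{f<t\}$ that does not contain $q_\infty$. The limit of the sets $W_i(1)$ is connected, contains $q_\infty$, and $f=a_1$ on it. So it is disjoint from $\overline P$. Hence, near $\overline P$, the functions $h_i$ converge to a nonnegative harmonic function $h$. Let $w=t-h$ on $P$ and $w=0$ elsewhere. Then $w$ is continuous, bounded, nonnegative and subharmonic on $X$. It vanishes near $q_\infty$ but not identically.

If $P$ is bounded, this contradicts the maximum principle. Suppose $P$ is unbounded. It lies in the limit of the sets $W_i(L)$, so $\overline{B_{q_\infty}(L+1)}$ separates its distant points from those of $\sigma_\infty$. Thus $X$ has two ends, and it splits as $\R\times Y$ with $Y$ compact. Then $m$ has linear growth, and the Caccioppoli inequality shows that $w$ is constant. This is again a contradiction.

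So (iii) holds, and Proposition \ref{prop two} contradicts the choice of $a_1,a_2$. This proves \eqref{eq window}.

\step5 We sum \eqref{eq window} over $r=2^j$; the numbers $\omega(2^j)$ telescope. In the parabolic case we obtain $|\mathcal E\cap[1,t]|=o(t)$, as required.

In the non-parabolic case let $\tau>0$ be small, and let $j$ be the first index with $\mu_+(2^{j+1})\ge-\tau$. Then $|\mathcal E\cap[-\tau,0)|=o(|\mu_-(2^{j-2})|)$. The Harnack inequality for $G$, along the connected sets of Step (1), gives $|\mu_-(2^{j-2})|\le C\tau$. So $|\mathcal E\cap[-\tau,0)|=o(\tau)$. Substitute $b=-1/u$ on dyadic intervals to finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm formula}]
For $\VM>0$, see \cite[Theorem 1.5, Lemma 6.5]{CXZ}. Let $\VM=0$. If a regular level set $b^{-1}(t)$ is not a sphere, then $t$ is exceptional or $e_b(t)>1$. By Lemmas \ref{lem error} and \ref{lem density}, the set $\mathcal N$ of such $t$ has density zero.

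Regular level sets are connected. So \eqref{eq Gauss}, $R\ge0$ and the Gauss--Bonnet formula give
\[
\Big|\int_{b=t}R-8\pi\Big|\le2e_b(t)+8\pi\,\mathbf 1_{\mathcal N}(t).
\]
Integrate over $[1,r]$ and use the coarea formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor pinch}]
By Liu's theorem \cite{Liu}, either $M$ is diffeomorphic to $\R^3$, or its universal cover splits off a line. In the second case $Rc$ has a zero eigenvalue everywhere, so $R=0$ and $M$ is flat. In the first case, if $\VM>0$, apply \cite[Corollary 1.10]{CXZ}. If $\VM=0$, then $\int_{b=t}R\le e_b(t)/\epsilon$, and Lemma \ref{lem error} contradicts \eqref{eq formula}.
\end{proof}

\section{The sharp lower bound}\label{sec lower}

We prove a stronger statement, for annuli.

\begin{theorem}\label{thm annulus}
Let $M$ be diffeomorphic to $\R^3$ and complete, with $Rc\ge0$ and $\VM=0$. For all $0<a_1<a_2$,
\[
\liminf_{r\to\infty}\frac1r\int_{a_1r<\rho<a_2r}R\ \ge\ 8\pi(a_2-a_1).
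\]
\end{theorem}

\begin{proof}
Take a blow-down sequence along which the lower limit is attained. Put $\mathcal D_i=\{a_1<\rho<a_2\}$ in the metric $g_i$. We must bound $\int_{\mathcal D_i}R$ from below. Fix a small $\epsilon>0$.

\step1 Suppose $\dim X=1$, and let $\delta$ be as in Proposition \ref{prop one}. For $s$ small and $s_0\in[a_1,a_2]$, (F4) provides functions $h_i$ to which that proposition applies. By Lemma \ref{lem Bochner},
\[
\int_{-s/2}^{s/2}e_{h_i}\le Cs^{-2}\Vol B_{\sigma_i(s_0)}(2s)\to0 .
\]
Hence \eqref{eq Gauss} and the coarea formula give
\[
(1+\epsilon)\int_{|h_i|<s/2}R\ \ge\ \int_{-s/2}^{s/2}dt\int_{h_i=t}R\ \ge\ 8\pi(1-\epsilon)s-o(1).
\]
The set $\{|h_i|<s/2\}$ lies in $\{|\rho-s_0|<(\frac12+\epsilon)s\}$. Fill $(a_1,a_2)$ with disjoint intervals of length $(1+2\epsilon)s$, and add the inequalities. Letting $s\to0$ and then $\epsilon\to0$ proves the theorem in this case.

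\step2 Suppose $\dim X=2$. Let $p\ge4$ be an even integer, and put $\Phi(v)=v^2/2+v^p/p$. Let $u=u_i$ minimize $\int\Phi(|\nabla u|)$ among the functions that differ from $\min\{\max\{\rho,a_1\},a_2\}$ by an element of $W_0^{1,p}(\mathcal D_i)$. Write $v=|\nabla u|$ and $\mu=1+v^{p-2}$.

The function $u$ is continuous and takes values in $[a_1,a_2]$. In $\mathcal D_i$ it solves $\Div(\mu\nabla u)=0$, and it is smooth there by \cite{To} and Schauder theory. Comparison with the boundary data gives
\begin{equation}\label{eq energy}
\fint_{B_q(3a_2)}\Phi(v)\le1 .
\end{equation}
In particular $\big(\fint v^4\big)^{1/4}\le p^{1/p}\le2$. By Morrey's inequality \cite{HaK}, $u$ has a $C^{1/4}$ bound that is independent of $i$ and $p$. So the set $\{a_1+\epsilon\le u\le a_2-\epsilon\}$ is at distance at least $c(\epsilon)>0$ from $M\setminus\mathcal D_i$.

\step3 Let $\mathcal A=\mu I+(p-2)v^{p-4}\nabla u\otimes\nabla u$, so that $\mu I\le\mathcal A\le(p-1)\mu I$. Differentiating the equation gives a Bochner identity, analogous to the one for $p$-harmonic functions in \cite{KN}:
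\begin{equation}\label{eq nonlinear}
\Div\big(\mathcal A\,\nabla\tfrac{v^2}2\big)=\mathcal A^{jk}u_{jl}u_{kl}+\mu\,Rc(\nabla u,\nabla u)\ \ge\ |\nabla^2u|^2 .
\end{equation}
Since $\mu\nabla(v^2/2)=\nabla\Phi(v)$, the function $\Phi(v)$ is a subsolution of $\Div(\mu^{-1}\mathcal A\nabla\,\cdot\,)$. This operator has ellipticity ratio at most $p-1$.

The constant in Moser's iteration \cite{SC} depends polynomially on this ratio, which enters only through the Caccioppoli inequality. So \eqref{eq energy} gives $v^p\le C(\epsilon)p^C$ on $\{a_1+\epsilon\le u\le a_2-\epsilon\}$. We fix $p$ so large, independently of $i$, that
\begin{equation}\label{eq gradient}
|\nabla u|\le1+\epsilon\qquad\text{on }\{a_1+\epsilon\le u\le a_2-\epsilon\}.
\end{equation}

Let $J=(a_1+2\epsilon,a_2-2\epsilon)$. Let $\eta$ be a cutoff function that equals $1$ on $J$ and is supported in $(a_1+\epsilon,a_2-\epsilon)$. Multiply \eqref{eq nonlinear} by $\eta(u)^2$, integrate by parts and use \eqref{eq gradient}. This gives
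\begin{equation}\label{eq Hessian}
\int\eta(u)^2|\nabla^2u|^2\le C\Vol B_q(a_2),
\end{equation}
with $C$ independent of $i$.

Next put $v_\delta=(v^2+\delta)^{1/2}$. Where $v\ne0$, use a frame containing $\vec n=\nabla u/v$. The term $l=\vec n$ in \eqref{eq nonlinear} dominates $\mathcal A(\nabla v_\delta,\nabla v_\delta)$, and the remaining terms dominate $v^2|\Pi|^2$. Hence $\Div(\mathcal A\nabla v_\delta)\ge0$ everywhere, and where $v\neq0$,
\[
\Div(\mathcal A\nabla v_\delta)\ge v_\delta^{-1}v^2\big(|\Pi|^2+Rc(\vec n,\vec n)\big).
\]
Multiply by $\eta(u)^2$, integrate by parts and let $\delta\to0$. By \eqref{eq Hessian},
\begin{equation}\label{eq small}
\int_Je_{u_i}(t)\,dt\le C\int\eta(u)|\nabla^2u|\le C\Vol B_q(a_2)\longrightarrow0 .
\end{equation}

\step4 Let $f_i$ be the truncation of $u_i$ to $\overline J$. By \eqref{eq gradient} these functions are uniformly Lipschitz, and we may assume $f_i\to f$. They satisfy (i) and (ii) of Proposition \ref{prop two}, the latter by \eqref{eq Hessian}.

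For (iii), suppose that a component $P$ of $\{f<t\}$ does not contain $q_\infty$. Then $\overline P$ is disjoint from the closed ball of radius $a_1$ about $q_\infty$. Choose $x\in P$, a number $t'\in(f(x),t)$, and points $x_i\to x$. The component of $\{u_i<t'\}$ that contains $x_i$ subconverges to a connected subset of $\{f\le t'\}$, which lies in $P$. So for large $i$ this component is relatively compact in $\mathcal D_i$. This contradicts the maximum principle, and (iii) holds.

By Proposition \ref{prop two} and \eqref{eq small}, for all $t\in J$ outside a set of measure $o(1)$, the level set $u_i^{-1}(t)$ has a spherical component. By \eqref{eq Gauss} and $R\ge0$, for these $t$ we have $\int_{u_i=t}R\ge8\pi-2e_{u_i}(t)$. Therefore
\[
(1+\epsilon)\int_{\mathcal D_i}R\ \ge\ \int_Jdt\int_{u_i=t}R\ \ge\ 8\pi(a_2-a_1-4\epsilon)-o(1).
\]
Let $i\to\infty$, and then $\epsilon\to0$.
\end{proof}

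\begin{proof}[Proof of Theorem \ref{thm lower}]
Suppose first that $M$ is not diffeomorphic to $\R^3$. By \cite{Liu}, its universal cover is $N^2\times\R$. If $N$ were a plane, the finite group $\pi_1(M)$ would act freely on $\R^3$ and would be trivial. So $N$ is a sphere. The group $\pi_1(M)$ preserves some slice $N\times\{t\}$ and acts freely on it, so its order is at most two. Since $\int_NR=8\pi$, the conclusions of Theorems \ref{thm lower} and \ref{thm annulus} hold for $M$.

Now let $M$ be diffeomorphic to $\R^3$. If $\VM=0$, apply Theorem \ref{thm annulus} with $a_2=1$ and let $a_1\to0$.

If $\VM>0$, we recall the argument of \cite{CLL}. At infinity $b/\rho\to\VM$, and $\limsup|\nabla b|\le\VM$ by \cite{Co12}. So for $\epsilon>0$ and large $r$,
\[
(\VM+\epsilon)\int_{B_q(r)}R+C(\epsilon)\ \ge\ \int_{b\le(\VM-\epsilon)r}R\,|\nabla b| .
\]
Now use \eqref{eq formula} and let $\epsilon\to0$.
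\end{proof}

\begin{proof}[Proof of Corollary \ref{cor volume}]
Part (i) follows from \eqref{eq lower}, since $\VM>0$ implies that $M$ is non-parabolic, and hence diffeomorphic to $\R^3$. Part (ii) is trivial if $\VM>0$. If $\VM=0$, the annulus estimate gives
\[
K_0\,(a_1r)^{-\alpha}\Vol B_q(r)\ \ge\ \big(8\pi(1-a_1)-o(1)\big)\,r .
\]
Take $a_1=1/2$ in general, and let $a_1\to0$ when $\alpha=0$.
\end{proof}

\begin{thebibliography}{CC97}
\bibitem[BPS]{BPS} E. Bru\`e, A. Pigati and D. Semola, \emph{Topological regularity and stability of noncollapsed spaces with Ricci curvature bounded below}, arXiv:2405.03839.
\bibitem[CLL]{CLL} P.-Y. Chan, M.-C. Lee and M. Li, \emph{Volume growth and integral curvature bound for non-negatively curved three-manifolds}, arXiv:2609.24096.
\bibitem[Che]{Che} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999).
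\bibitem[CC96]{CC96} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).
\bibitem[CC97]{CC97} J. Cheeger and T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).
\bibitem[CN]{CN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015).
\bibitem[CXZ]{CXZ} Z. Chen, G. Xu and S. Zhang, \emph{Integrals and rigidity on manifolds with nonnegative Ricci curvature}, arXiv:2602.10393.
\bibitem[Ch]{Ch} H. Cheng, \emph{Unbounded normalized scalar curvature integrals in dimension four}, arXiv:2609.10323.
\bibitem[CY]{CY} S.-Y. Cheng and S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975).
\bibitem[CV]{CV} S. Cohn-Vossen, \emph{K\"urzeste Wege und Totalkr\"ummung auf Fl\"achen}, Compositio Math. 2 (1935).
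\bibitem[Co97]{Co97} T. H. Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math. 145 (1997).
\bibitem[Co12]{Co12} T. H. Colding, \emph{New monotonicity formulas for Ricci curvature and applications. I}, Acta Math. 209 (2012).
\bibitem[CoN]{CoN} T. H. Colding and A. Naber, \emph{Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. 176 (2012).
\bibitem[De]{De} Q. Deng, \emph{H\"older continuity of tangent cones and non-branching in $\mathrm{RCD}(K,N)$ spaces}, Geom. Topol. 29 (2025).
\bibitem[DSS]{DSS} A. Deruelle, F. Schulze and M. Simon, \emph{Initial stability estimates for Ricci flow and three dimensional Ricci-pinched manifolds}, Duke Math. J. 174 (2025).
\bibitem[HaK]{HaK} P. Haj\l asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000).
\bibitem[HZ]{HZ} T. Hao and J. Zhu, \emph{A counterexample to Yau's conjectured asymptotic scalar-curvature integral bound}, arXiv:2609.06533.
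\bibitem[Ha]{Ha} P. Hartman, \emph{Geodesic parallel coordinates in the large}, Amer. J. Math. 86 (1964).
\bibitem[Hu]{Hu} Q. Hu, \emph{Scalar curvature growth on nonnegatively curved three-manifolds}, arXiv:2609.26717.
\bibitem[HK]{HK} G. Huisken and T. Koerber, \emph{Inverse mean curvature flow and Ricci-pinched three-manifolds}, J. Reine Angew. Math. 814 (2024).
\bibitem[KW]{KW} V. Kapovitch and B. Wilking, \emph{Structure of fundamental groups of manifolds with Ricci curvature bounded below}, arXiv:1105.5955.
\bibitem[KL]{KL} Y. Kitabeppu and S. Lakzian, \emph{Characterization of low dimensional $\mathrm{RCD}^*(K,N)$ spaces}, Anal. Geom. Metr. Spaces 4 (2016).
\bibitem[KN]{KN} B. Kotschwar and L. Ni, \emph{Local gradient estimates of $p$-harmonic functions, $1/H$-flow, and an entropy formula}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem[LT]{LT} M.-C. Lee and P. M. Topping, \emph{Three-manifolds with non-negatively pinched Ricci curvature}, arXiv:2204.00504.
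\bibitem[LTa]{LTa} P. Li and L.-F. Tam, \emph{Symmetric Green's functions on complete manifolds}, Amer. J. Math. 109 (1987).
\bibitem[LY]{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).
\bibitem[Liu]{Liu} G. Liu, \emph{3-manifolds with nonnegative Ricci curvature}, Invent. Math. 193 (2013).
\bibitem[Lo]{Lo} J. Lott, \emph{On 3-manifolds with pointwise pinched nonnegative Ricci curvature}, Math. Ann. 388 (2024).
\bibitem[MW]{MW} O. Munteanu and J. Wang, \emph{Sharp integral bound of scalar curvature on 3-manifolds}, Trans. Amer. Math. Soc., to appear.
\bibitem[NZ]{NZ} A. Naber and R. Zhang, \emph{Topology and $\epsilon$-regularity theorems on collapsed manifolds with Ricci curvature bounds}, Geom. Topol. 20 (2016).
\bibitem[Pan]{Pan} J. Pan, \emph{A proof of Milnor conjecture in dimension 3}, J. Reine Angew. Math. 758 (2020).
\bibitem[SC]{SC} L. Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. 36 (1992).
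\bibitem[St]{St} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. 122 (2022).
\bibitem[To]{To} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984).
\bibitem[Xu1]{Xu20} G. Xu, \emph{Integral of scalar curvature on non-parabolic manifolds}, J. Geom. Anal. 30 (2020).
\bibitem[Xu2]{Xu24} G. Xu, \emph{Integral of scalar curvature on manifolds with a pole}, Proc. Amer. Math. Soc. 152 (2024).
\bibitem[Xu3]{XuC} G. Xu, \emph{Integral of scalar curvature under volume collapse}, arXiv:2609.10160.
\bibitem[Xu4]{XuS} G. Xu, \emph{Integral of scalar curvature: sharp asymptotic bounds and rigidity}, arXiv:2609.26357.
\bibitem[Yau]{Yau} S.-T. Yau, \emph{Open problems in geometry}, in Chern---a great geometer of the twentieth century, International Press, 1992.
\bibitem[Zhu]{Zhu} B. Zhu, \emph{Comparison theorem and integral of scalar curvature on three manifolds}, J. Geom. Anal. 32 (2022).
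\end{thebibliography}

\end{document}
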